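# Two-dimensional easy-plane SU(N) magnet in a transverse field: exact crossover scaling at the multicritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice easy-plane SU($N$) magnet in a transverse field $H$ is studied analytically at small anisotropy $\eta$. For $N=3$, exact diagonalization has given the crossover exponent $\phi=0.8(1)$, and $\phi$ was conjectured to fall to $1/2$ as $N$ grows. We prove that $\phi=1$ for every $N$, with a multiplicative logarithm. For SU(3), the singularity of the crossover-scaling function lies at $H-H_c(0)=(8\pi/\sqrt3)\,|\eta|/\ln(1/|\eta|)$. Above this field, correlations decay exponentially. Below it, the susceptibility exceeds its natural scale by a diverging factor. The scaling functions of the ground-state energy and of the fidelity susceptibility are obtained exactly. For $N\ge3138$, the disordered phase is shown to reach below $H_c(0)$ at a finite anisotropy, so reentrance coexists with $\phi=1$. Infinite-range order at fixed $\eta$ is not proved.

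## 1. Introduction

The spin-1/2 $XY$ chain in a transverse field is solvable, and its critical field does not depend on the anisotropy $\eta$ [1]. On the square lattice it does. The approach of the phase boundary to the isotropic end point is described by the crossover exponent $\phi$ [2],
$$H_c(\eta)-H_c(0)\sim|\eta|^{1/\phi}.$$

For the $XY$ model, exact diagonalization indicates a linear rise [3], with $\phi=1.0(2)$ [4]. The quantum spherical model, which represents the large-$N$ limit, has instead a reentrant boundary [5]. To interpolate between them, Nishiyama [6] studied the SU(3) magnet on clusters of up to $5\times5$ sites and obtained $\phi=0.8(1)$. He conjectured that $\phi$ decreases to $1/2$ with growing $N$, after which reentrance sets in. Later numerics for a long-range $XY$ chain found a linear rise [7].

The end point is the critical point of a dilute Bose gas at its upper critical dimension. Power counting there suggests $\phi=1$, and logarithms are expected [8,9]. Our aim is to determine the crossover rigorously, with its logarithm and amplitude, for all $N$.

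Put $M=N-1$. Each site of an $L\times L$ torus ($L\ge3$, $V=L^2$) carries the states $|0\rangle,\dots,|M\rangle$. For each flavor $a=1,\dots,M$, define
$$b_{ia}=|0\rangle\langle a|_i,\qquad X_{ia}=b_{ia}+b_{ia}^\dagger,\qquad Y_{ia}=\mathrm i(b_{ia}^\dagger-b_{ia}).$$
Let $n_i=\sum_ab^\dagger_{ia}b_{ia}$ and $\mathcal N=\sum_in_i$. The Hamiltonian is
$$\mathcal H=-\sum_{\langle ij\rangle,a}\big[(1+\eta)X_{ia}X_{ja}+(1-\eta)Y_{ia}Y_{ja}\big]+h\mathcal N-B\sum_iX_{i1}.\tag{1}$$
It describes hard-core bosons with hopping amplitude $2$ and pair-creation amplitude $2\eta$. The symmetry-breaking field $B$ is zero unless stated otherwise. Since $b\to\mathrm ib$ reverses $\eta$ at $B=0$, we take $0<\eta<1$.

The case $N=2$ is the $XY$ model. For $N=3$, choose $|0\rangle=|z\rangle$, $|1\rangle=-\mathrm i|y\rangle$, $|2\rangle=\mathrm i|x\rangle$ in the Cartesian spin-1 basis. Then
$$(X_1,X_2,Y_1,Y_2,n)=(S^x,S^y,-Q^{yz},Q^{zx},(S^z)^2),$$
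and (1) is the model of Ref. [6], up to a constant, with $h=\sqrt3H$.

The multicritical point is $(\eta,h)=(0,8)$. We measure the field by the variable $s$ defined through
$$h=8+s\Delta,\qquad \Delta=2g\eta=\frac{8\pi\eta}{\lambda},\qquad g=\frac{4\pi}{\lambda},\qquad\lambda=\ln\frac1\eta .\tag{2}$$
The main result is that, as $\eta\to0$, the transition occurs at $s=1$ for every $N$.

Section 2 states and proves the results. Section 3 summarizes them and delimits what remains open. Two lemmas are proved in the appendices.

## 2. Analytical results

Ground-state averages are limits $\beta\to\infty$ of Gibbs averages at fixed $L$. The order-parameter susceptibility is
$$\chi_\beta=\sum_j\int_0^\beta\langle X_{i1}(0)X_{j1}(t)\rangle\,dt,\qquad\chi=\lim_{\beta\to\infty}\chi_\beta .$$
Constants may depend on $N$ and on the scaling variables, and $o(1)$ refers to $\eta\to0$.

Define $\kappa\in(0,1)$ by $\eta=2\kappa/(1+\kappa^2)$, so that $\kappa\simeq\eta/2$. Put $\tau=2/(1+\kappa^2)$ and
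$$c_{ia}=b_{ia}+\kappa b_{ia}^\dagger,\qquad K=\sum_{\langle ij\rangle,a}(c_{ia}-c_{ja})^\dagger(c_{ia}-c_{ja})\ge0 .$$
We have $\sum_ac_{ia}^\dagger c_{ia}=n_i+M\kappa^2(1-n_i)$ and, for $i\ne j$,
$$c^\dagger_{ia}c_{ja}+\text{h.c.}=(1+\kappa^2)(b^\dagger_{ia}b_{ja}+\text{h.c.})+2\kappa(b_{ia}b_{ja}+\text{h.c.}).\tag{3}$$
This gives the exact identity
$$\mathcal H+4\tau M\kappa^2V=\tau K+\mu\mathcal N-B\sum_iX_{i1},\qquad\mu=h-4\tau(1-M\kappa^2)=s\Delta+O(\eta^2).\tag{4}$$
For $N=2$, the line $\mu=0$ is the known factorizing field [10].

We regard hard-core states as vectors in the boson Fock space, whose annihilators are $a_{ia}$. On an $\ell\times\ell$ square let $A_a=\ell^{-1}\sum_ia_{ia}$, and let $\mathcal F$ be the Fock space of these $M$ uniform modes. Let $K_\ell$ be the part of $K$ on the internal bonds of the square. The next two lemmas control $K$ from below and from above. They adapt the methods of Dyson [11] and of Lieb and Yngvason [12] to a gas with pair creation.

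**Lemma 1.** *Let $\eta\to0$ and $\kappa\ell^2\to y\in(0,\infty)$. Let $\Psi$ be unit vectors for which $(\ell^2/g)\langle K_\ell\rangle+\langle\mathcal N\rangle$ stays bounded. Then, along a subsequence, $\|\Psi-\psi\|\to0$ for some $\psi\in\mathcal F$, and*
$$\liminf\frac{\ell^2}{g}\langle K_\ell\rangle\ge\mathcal D[\psi]:=\sum_{a,b}\|(A_aA_b-y\delta_{ab})\psi\|^2 .$$

**Lemma 2.** *Let $\eta\to0$ with $\eta L^2$ bounded away from zero. There are hard-core vectors $\Phi(z)$, $z\in\mathbb C^M$, covariant under sign changes of the flavors, with the following property. Write $[O]=\langle\Phi(z),O\Phi(z')\rangle/\langle\Phi(z),\Phi(z')\rangle$ and $U_{ab}(z)=\delta_{ab}-z_az_b$. For fixed $z,z'$,*
$$\ln\langle\Phi(z),\Phi(z')\rangle=\kappa V(\bar z\cdot z'+o(1)),\qquad[\mathcal N]=\kappa V(\bar z\cdot z'+o(1)),$$
$$\Big[\sum_iX_{i1}\Big]=\sqrt\kappa\,V(\bar z_1+z_1'+o(1)),\qquad[K]=g\kappa^2V\Big(\sum_{a,b}\overline{U_{ab}(z)}\,U_{ab}(z')+o(1)\Big).$$

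### 2.1 Disordered side $s>1$: world-line analysis

We expand $e^{-\beta\mathcal H}$ in the hopping and pair terms, as in Refs. [13]. All weights are positive. The world lines, joined at pair events ("turns"), form disjoint loops, each of a single flavor. A line $\gamma$ of total duration $|\gamma|$ has weight
$$w(\gamma)=e^{-h|\gamma|}\,2^{\#\rm hops}\,(2\eta)^{\#\rm turns}.$$
Inserting two operators $X_1$ produces one open self-avoiding line of flavor 1. Thus
$$\langle X_{i1}(0)X_{j1}(t)\rangle=\sum_{\gamma:(i,0)\to(j,t)}w(\gamma)\,\frac{Z_\gamma}{Z}.\tag{5}$$
The sum includes integration over event times, and $Z_\gamma\le Z$ is the partition function of the loops that avoid $\gamma$.

Consider two independent simple random walks on $\mathbb Z^2$, each with jump rate 8, started at neighboring sites. Let $p(T)$ be the probability that they do not meet before time $T$, and set
$$\bar p(\delta)^2=\int_0^\infty4\delta\,e^{-4\delta T}p(T)^2\,dT\le1 .$$

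**Proposition 1.** *Suppose that $Z_\gamma/Z\le e^{-\sigma|\gamma|}$ for all $\gamma$, and that some $\delta$ satisfies $8\eta\bar p(\delta)<\delta\le h-8+\sigma$. Then, for $\beta\ge1$,*
$$\chi_\beta\le\frac{2}{\delta-8\eta\bar p(\delta)},\qquad0\le\langle X_{ia}X_{ja}\rangle\le Ce^{-m|i-j|},$$
*where $C$ and $m>0$ depend only on $\delta$ and $\eta$.*

*Proof.* Lift $\gamma$ to $\mathbb Z^2\times\mathbb R$, where it remains self-avoiding. Let $\Gamma_\delta(j,t)$ be the total weight of self-avoiding lines from the origin to $(j,t)$, with $h$ replaced by $8+\delta$. Then (5) is at most the sum of $\Gamma_\delta$ over the periodic images of the end point.

A line with $k$ turns consists of legs of durations $T_0,\dots,T_k$, running alternately forward and backward in time. A leg has weight $e^{-\delta T}$ times the law of the random walk. A turn has weight $8\eta$ times a uniform step to a neighbor.

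We keep only the constraint that the two legs at turn $n$ do not meet within a time $\frac12\min(T_{n-1},T_n)$ of that turn. This event involves the second half of one leg, the turn step, and the first half of the next leg. Given the durations, these events are therefore independent. Counting both initial directions,
$$\Xi:=\sum_j\int\Gamma_\delta(j,t)\,dt\le2\sum_{k\ge0}(8\eta)^k\int\prod_{n=0}^ke^{-\delta T_n}dT_n\prod_{n=1}^kp\big(\tfrac12\min(T_{n-1},T_n)\big).$$
On $L^2(\delta e^{-\delta T}dT)$, the kernel $p(\frac12\min(T,T'))$ has Hilbert–Schmidt norm $\bar p(\delta)$. Hence
$$\Xi\le\frac2\delta\sum_{k\ge0}\Big(\frac{8\eta\bar p(\delta)}{\delta}\Big)^k,$$
which proves the bound on $\chi_\beta$.

At fixed $t$, the last duration is determined by the others. Bounding the weight of the last leg by 1 gives $\Gamma_\delta\le1+8\eta\Xi$. By continuity of $\bar p$, the function $\Gamma_{\delta_1}$ is also bounded for some $\delta_1<\delta$.

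For large $\delta_2$, drop all constraints and insert $e^{|j|+|t|}\le e^{\#\rm hops+\#turns+|\gamma|}$. The series still converges, so $\Gamma_{\delta_2}\le Ce^{-|j|-|t|}$. By Hölder's inequality, $\Gamma_\delta(j,t)$ is log-convex in $\delta$. Therefore $\Gamma_\delta\le Ce^{-m(|j|+|t|)}$, and summing over images completes the proof. ∎

**Theorem 1.** *Fix $s>1$. For small $\eta$ and all $h\ge8+s\Delta$, the correlations $\langle X_{ia}X_{ja}\rangle$ decay exponentially and*
$$\chi_\beta\le\frac{2+o(1)}{(s-1)\Delta},$$
*uniformly in $L$, $\beta\ge1$ and $N$.*

*Proof.* The planar simple random walk avoids returning to its origin for $n$ steps with probability $(1+o(1))\pi/\ln n$ as $n\to\infty$ [14]. Applied to the difference of the two walks, this gives $p(T)\simeq\pi/\ln T$.

Take $\delta=s\Delta$, so that $\ln(1/\delta)\simeq\lambda$. The range $T\le1/(\delta\lambda^3)$ contributes at most $4/\lambda^3$ to $\bar p^{\,2}$. Hence $8\eta\bar p(\delta)\le(1+o(1))\,8\pi\eta/\lambda=(1+o(1))\Delta$. Now apply Proposition 1 with $\sigma=0$. ∎

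### 2.2 Crossover scaling of the ground-state energy: the exponent $\phi$

**Theorem 2.** *Fix $s>0$ and $w\ge0$, and put $B=w\Delta\sqrt{\eta/2}$. Let $\eta\to0$ with $\eta L^2\to\infty$; in particular, $L\to\infty$ may be taken first. The ground-state energy satisfies*
$$\frac EV+4\tau M\kappa^2=\frac{\Delta\eta}4\big[M+W(s,w)+o(1)\big],\qquad W(s,w)=\min_{r\ge0}\big[r^4+2(s-1)r^2-4wr\big].\tag{6}$$
*If $r$ is the minimizer, then $\langle n_i\rangle=\frac\eta2(r^2+o(1))$. For $w>0$, also $\langle X_{i1}\rangle=\sqrt{2\eta}\,(r+o(1))$.*

*Proof.* Note that $\tau g\kappa^2\simeq\Delta\eta/4$. The upper bound follows from (4) and Lemma 2 with $z=z'=(r,0,\dots,0)$.

For the lower bound, fix $y>0$ and cut the torus into squares of side $\ell=\lfloor\sqrt{y/\kappa}\rfloor$. Drop the nonnegative terms of $K$ that are not internal to a square. The leftover sites form a vanishing fraction of the torus, and each contributes at least $-B^2/\mu=-O(\Delta\eta)$.

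In units of $\tau g/\ell^2$, the energy of one square is the expectation of
$$\frac{\ell^2}gK_\ell+(2sy+o(1))\,\mathcal N-(2wy^{3/2}+o(1))(A_1+A_1^\dagger).$$
Since $s>0$, an upper bound on this energy bounds both $(\ell^2/g)\langle K_\ell\rangle$ and $\langle\mathcal N\rangle$. Lemma 1 thus applies to the minimizers. The term $\langle\mathcal N\rangle$ is lower semicontinuous, and $\langle A_1\rangle$ converges because $\langle\mathcal N\rangle$ is bounded. So the lower limit of the energy is at least
$$\mathcal D[\psi]+2sy\langle\mathcal N\rangle_\psi-2wy^{3/2}\langle A_1+A_1^\dagger\rangle_\psi\tag{7}$$
for some unit vector $\psi\in\mathcal F$. Here
$$\mathcal D[\psi]=\Big\langle\mathcal N(\mathcal N-1)-y\sum_a(A_a^2+A_a^{\dagger2})+My^2\Big\rangle_\psi .$$

Write $\langle\mathcal N\rangle_\psi=yr^2$. We use $\langle\mathcal N^2\rangle\ge y^2r^4$, $\sum_a(A_a^2+A_a^{\dagger2})\le2\mathcal N+M$ and $\langle A_1+A_1^\dagger\rangle\le2r\sqrt y$. They show that (7) is at least
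$$y^2\Big[M-\frac My+W\Big(s-\frac1{2y},w\Big)\Big].$$
Multiplying by $\tau g/\ell^4$ and letting $y\to\infty$ proves (6).

Finally, $E$ is concave in $s$ and $w$. The minimizer $r$ is unique, so $W$ is differentiable in $s$, and in $w$ for $w>0$. The derivatives of (6) therefore converge, which gives $\langle n_i\rangle$ and $\langle X_{i1}\rangle$. ∎

At $w=0$ we have $W=-(1-s)_+^2$, where $(\cdot)_+$ is the positive part. The scaled magnetization tends to $\sqrt{(1-s)_+}$ as $w\downarrow0$. Thus the crossover-scaling function has a continuous symmetry-breaking transition at $s=1$, that is, at $h-8=8\pi\eta/\ln(1/\eta)$. Crossover scaling with exponent $\phi$ places this singularity at $h-8\propto\eta^{1/\phi}$, up to logarithms. Hence **$\phi=1$ for every $N$**.

As a check, (6) gives $\langle X_{i1}\rangle/B\to2/[(s-1)\Delta]$ for $s>1$ and small $w$. This coincides with the bound of Theorem 1, which was derived independently.

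### 2.3 Zero-field susceptibility for $s<1$

The threshold $s=1$ also appears directly in the quantity bounded in Theorem 1.

**Theorem 3.** *Fix any real $s<1$. There is $c>0$ such that $\chi\ge c\lambda/\Delta$ for all small $\eta$ and all $L$ with $\Delta L^2\ge1$.*

*Proof.* The density $\rho=\langle n_i\rangle$ is nonincreasing in $h$, so Theorem 2 gives $\rho\ge c\kappa$. Lemma 2 with $z=0$ gives $\tau\langle K\rangle+\mu\rho V\le Cg\kappa^2V$. Since $|\mu|\le Cg\kappa$, the mean of each bond term of $K$ obeys
$$k:=\frac{\langle K\rangle}{2V}\le C_1g\kappa\rho\le C\rho^2 .$$

Let $i\ne j$ be at lattice distance $d$. The triangle inequality along a path gives $\sum_a\langle(c_{ia}-c_{ja})^\dagger(c_{ia}-c_{ja})\rangle\le d^2k$. Both brackets on the right of (3) have nonnegative averages, by the world-line expansion. Therefore
$$(1+\kappa^2)\sum_a\langle X_{ia}X_{ja}\rangle\ge\sum_a\langle c^\dagger_{ia}c_{ja}+\text{h.c.}\rangle\ge2\rho-d^2k .$$
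The right side is at least $\rho$ when $d^2\le1/(C_1g\kappa)$, which holds for at least $c/(g\kappa)$ sites $j$. All other correlations are nonnegative. With $O=\sum_iX_{i1}$, flavor symmetry gives
$$S:=\langle O^2\rangle/V\ge c\rho/(g\kappa).$$

The function $\langle O(0)O(t)\rangle/V$ is positive and convex in $t$. Its initial slope is $-f$, where $f=\langle[O,[\mathcal H,O]]\rangle/2V$. We claim that $f\le C\rho$.

The term $\mu\mathcal N$ in (4) contributes at most $C|\mu|\le C\rho$. For a bond term, write $D=c_{ia}-c_{ja}$ and $D'=[O,D]$. Then
$$[O,[D^\dagger D,O]]=2D'^\dagger D'-\big(D^\dagger[O,D']+\text{h.c.}\big).$$
Since $[X_1,c_a]|0\rangle=(\kappa-1)\delta_{a1}|0\rangle$, the bounded two-site operator $D'$ annihilates $|0\rangle_i|0\rangle_j$. The first term therefore has mean at most $C\rho$. The second has mean at most $C\sqrt k\le C\rho$, by Cauchy–Schwarz. This proves the claim.

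Integrating the lower bound $S-C\rho t$ up to its zero gives
$$\chi\ge\frac{S^2}{2C\rho}\ge\frac{c}{g^2\kappa}\ge\frac{c'\lambda}{\Delta}.\qquad∎$$

Theorems 1 and 3 locate the rise of $\chi$ from both sides in the thermodynamic limit. For example, let $h_*(\eta)$ be the supremum of the fields at which $\limsup_L\chi\ge\sqrt\lambda/\Delta$. Then $h_*(\eta)=8+(1+o(1))\Delta$.

### 2.4 Crossover scaling of the fidelity susceptibility

We turn to the finite-size quantity analyzed in Refs. [4,6],
$$\chi_F=-L^{-2}\,\partial_\epsilon^2\,|\langle\Psi(h),\Psi(h+\epsilon)\rangle|\big|_{\epsilon=0}.$$
Here $\Psi$ is the lowest state in the *even sector*, where each flavor number is even. This sector contains the saturated state. For $N=3$, differentiating with respect to $H$ instead of $h$ multiplies $\chi_F$ by 3.

On $\mathcal F$, define the Kerr parametric oscillator
$$\mathfrak h=\mathcal N(\mathcal N-1)+x\mathcal N-y\sum_a(A_a^2+A_a^{\dagger2})+My^2 .$$
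Its spectrum $e_0\le e_1\le\cdots$ is discrete. For $y>0$, its lowest even state $\psi(x,y)$ is unique by the Perron–Frobenius theorem, and we take it positive and normalized. The fidelity of the single-mode oscillator has been studied in its own right [15].

**Theorem 4.** *Fix $x,y>0$, and let $L\to\infty$ with*
$$\eta=\frac{2y}{L^2},\qquad h=8+\frac{4\pi x}{L^2\ln L}.$$
*For each $k$, the $k$-th level of $\mathcal H$ satisfies*
$$E_k+4\tau M\kappa^2V=\frac{4\pi}{L^2\ln L}\,(e_k+o(1)),$$
*and the same holds within the even sector. Moreover,*
$$\chi_F=\Big(\frac{L\ln L}{4\pi}\Big)^2\big(\|\partial_x\psi(x,y)\|^2+o(1)\big).\tag{8}$$

*Proof.* Here $\tau g\simeq4\pi/\ln L$. In units of $\tau g/L^2$, the right side of (4) is
$$\mathfrak h_L=\frac{L^2}gK+x_L\mathcal N,$$
where $x_L$ is affine in $x$ and tends to $x$.

By Lemma 2, the matrix elements of $1$ and $\mathfrak h_L$ between the $\Phi(z)$ converge to those of $1$ and $\mathfrak h$ between the coherent states $e^{\sqrt y\,z\cdot A^\dagger}|0\rangle$. Difference quotients of coherent states at $z=0$ approximate every Fock basis vector in the form norm of $\mathfrak h$. The min–max principle then bounds the upper limit of the $k$-th level by $e_k$.

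Conversely, $K\ge K_L$ and $x>0$, so Lemma 1 applies to the lowest $k+1$ eigenvectors. Along a subsequence they converge to orthonormal vectors in $\mathcal F$. Applying Lemma 1 to their linear combinations shows that the lower limit of the $k$-th level is at least $e_k$.

Both arguments respect the flavor parities. Hence the lowest even level is simple for large $L$, its gap has a positive limit, and its eigenvector converges to $\psi(x,y)$ up to a phase.

Let $P_L(x)$ be the projector onto this eigenvector. We have $0\le\mathcal N\le\mathfrak h_L/x_L$ and a uniform gap. The resolvent expansion therefore continues $P_L(x')$ analytically, with a uniform bound, to a complex disc around $x$ whose radius is independent of $L$. The squared fidelity $\operatorname{Tr}P_L(x)P_L(x')$ is bounded on this disc and converges for real $x'$. By Vitali's theorem, its second derivative converges. Multiplying by $L^{-2}(dx/dh)^2$ gives (8). ∎

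Two remarks relate this to the numerical work.

First, the scaling variable for the anisotropy is exactly $\eta L^2$, and the dependence on it is nontrivial. Indeed, perturbation theory in $y$ gives
$$\|\partial_x\psi\|^2=\frac{My^2}{2(1+x)^4}+O(y^4).$$
The prefactor of $\chi_F$ is $L^2\ln^2L$, rather than the $L^3$ assumed in Refs. [4,6].

Second, the logarithms can imitate other powers. The local exponent of $L^2\ln^2L$ lies between 3.2 and 3.9 for $3\le L\le5$. The local exponent of $\Delta(\eta)$ is $1+1/\lambda$, so the curve is convex, as reported in Ref. [6], and a power-law fit to it returns $\phi<1$. The collapse in Ref. [6] used $0.38\le\eta\le0.87$, far from the asymptotic regime.

### 2.5 Reentrance at large $N$

Large loop weights are known to force exponential decay in classical loop models [16]. A related effect pushes the disordered phase of (1) below the multicritical field.

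**Theorem 5.** *Let $N\ge3138$ and $\eta=M^{-1/2}$. For every $h>8-\frac17+8\eta$, the ground-state correlations $\langle X_{ia}X_{ja}\rangle$ decay exponentially and $\chi$ is bounded, uniformly in $L$. This range includes $h=8$ and an interval below it.*

*Proof.* The last assertion holds because $M>56^2$. For $h>9$, use Proposition 1 with $\sigma=0$ and $\bar p\le1$. For $0\le h\le9$, it suffices to verify its hypothesis with $\sigma=1/7$ for large $\beta$.

Let $E(\Lambda)$ and $Z(\Lambda)$ refer to (1) restricted to a set $\Lambda$ of sites. Let $\Psi$ be a ground state on $\Lambda$ with nonnegative amplitudes. Add a site $i$ that has a neighbor $j\in\Lambda$, and put $d_a=b_{ja}+\eta b_{ja}^\dagger$. Since $M\eta^2=1$, we have $\sum_ad_a^\dagger d_a=1$. The vectors
$$\Phi_0=\Psi\otimes|0\rangle_i,\qquad\Phi_1=\sum_ad_a\Psi\otimes|a\rangle_i$$
are therefore orthonormal, and $\Phi_0$ has energy $E(\Lambda)$.

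The bond $\langle ij\rangle$ contributes $-2$ to $\langle\Phi_1,\mathcal H\Phi_0\rangle$. The other bonds at $i$ contribute nonpositive amounts.

Let $\mathcal H_j$ collect the terms on $\Lambda$ that involve $j$. It consists of $hn_j$ and at most three bond operators, each of norm 2 and with nonpositive entries. Thus
$$\langle\Phi_1,\mathcal H\Phi_1\rangle=E(\Lambda)+h-\langle\Psi,\mathcal H_j\Psi\rangle+\sum_a\langle d_a\Psi,\mathcal H_jd_a\Psi\rangle\le E(\Lambda)+2h+6\le E(\Lambda)+24 .$$
Diagonalizing the $2\times2$ matrix shows that adding $i$ lowers the energy by at least $\sqrt{148}-12>0.165$.

Now remove a set $\Omega$ from the torus $\mathbb T$ and restore its sites one at a time. Since $V\ge9$,
$$E(\mathbb T\setminus\Omega)-E(\mathbb T)\ge0.165\min(|\Omega|,V-1)\ge0.146\,|\Omega| .$$
For large $\beta$ at fixed $L$, it follows that $Z(\mathbb T\setminus\Omega)\le e^{-\beta|\Omega|/7}Z$ for all $\Omega$.

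A line $\gamma$ occupies fixed sets $\Omega_n$ during successive time intervals of lengths $t_n$, with $\sum_nt_n=\beta$. So $Z_\gamma$ is the trace of a product of evolution operators, the $n$-th of which holds $\Omega_n$ empty. Hölder's inequality for traces, used as in chessboard estimates [17], gives
$$Z_\gamma\le\prod_nZ(\mathbb T\setminus\Omega_n)^{t_n/\beta}\le e^{-|\gamma|/7}Z .\qquad∎$$

## 3. Summary and discussions

The multicriticality of the square-lattice easy-plane SU($N$) magnet was analyzed without numerical input. Table 1 compares the outcome with the earlier estimates.

*Table 1. Behavior near $\eta=0$.*

| Method | $N$ | Result |
|---|---|---|
| Exact diagonalization [4] | 2 | $\phi=1.0(2)$ |
| Exact diagonalization [6] | 3 | $\phi=0.8(1)$ |
| Spherical model [5] | $\infty$ | reentrant |
| Theorems 1–4 | every $N$ | $\phi=1$, threshold $h-8\simeq8\pi\eta/\ln(1/\eta)$ |
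| Theorem 5 | $\ge3138$ | disordered below $h=8$ at $\eta=(N-1)^{-1/2}$ |

For SU(3), in the units of Ref. [6], the threshold is
$$H=\frac8{\sqrt3}+\frac{8\pi}{\sqrt3}\,\frac{|\eta|}{\ln(1/|\eta|)}\,(1+o(1)).\tag{9}$$
In terms of $h$, neither the exponent nor the amplitude depends on $N$. The value $\phi=0.8$ and the conjectured drift to $1/2$ are therefore excluded as asymptotic statements.

The small-$N$ and large-$N$ pictures are reconciled by the order of limits. At fixed $N$, the threshold initially rises. At large $N$, the disordered phase nevertheless descends below $H_c(0)$ once $\eta$ reaches $(N-1)^{-1/2}$.

One point remains open. We have not proved infinite-range order at fixed $\eta>0$ and $s<1$. If the critical field is defined by the onset of such order, (9) is established only as an upper bound. It is established from both sides for the singularity of the crossover-scaling function, which defines $\phi$, and for the susceptibility threshold $h_*$.

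## Appendix A. Proof of Lemma 1

*Compactness.* Let a bar denote the average over the square. The Poincaré inequality gives
$$\sum_{i,a}\|(c_{ia}-\bar c_a)\Psi\|^2\le C\ell^2\langle K_\ell\rangle=O(g).$$
The same sum with $\kappa b^\dagger$ in place of $c$ is at most $M\kappa^2\ell^2\to0$. On hard-core states $b_{ia}=a_{ia}$. Hence
$$\Big\langle\mathcal N-\sum_aA_a^\dagger A_a\Big\rangle=\sum_{i,a}\|(b_{ia}-\bar b_a)\Psi\|^2\to0 .$$
So $\Psi$ approaches $\mathcal F$ in norm, and the bound on $\langle\mathcal N\rangle$ yields a convergent subsequence.

*Isolating pairs.* Fix a small $\varepsilon>0$ and put $R=\lfloor\varepsilon\ell\rfloor$. Distances are in the maximum norm. Consider the sites $u$ whose box $\square_u$ of radius $R$ lies in the square. Let $Q_u$ project onto configurations with no particle within distance $2R$ of $u$.

The operator $P_u=\sum_bb_{ub}^\dagger Q_ub_{ub}$ projects onto configurations with exactly one particle in that region, located at $u$. If $\square_u$ and $\square_{u'}$ share a bond and $u\ne u'$, then $P_uP_{u'}=0$. For each bond, the relevant $P_u$ thus sum to at most 1. With $F_u^{ab}(v)=Q_ub_{ub}c_{va}\Psi$, this gives
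$$\langle K_\ell\rangle\ge\sum_{u,a,b}\ \sum_{\langle vv'\rangle\subset\square_u}\|F_u^{ab}(v)-F_u^{ab}(v')\|^2 .\tag{A1}$$
Note that $F_u^{ab}(u)=\kappa\delta_{ab}Q_u\Psi$, while $F_u^{ab}(v)=Q_ub_{ub}b_{va}\Psi$ for the other $v\in\square_u$.

*Capacity bound.* Let $G$ be the mean-zero Neumann Green function of the box, with its pole at the center $u$. By reflection symmetry it equals the periodic Green function. Thus
$$\|\nabla G\|^2=G(u)=\frac1{(2R+1)^2}\sum_{\mathbf k\ne0}\frac1{4-2\cos k_1-2\cos k_2}=\frac{\ln R}{2\pi}+O(1)=\frac{1+o(1)}g .$$
For any vector-valued $F$ on the box, $F(u)$ minus the box average of $F$ equals $\sum\nabla G\cdot\nabla F$. Cauchy–Schwarz and (A1) give
$$\frac{\ell^2}g\langle K_\ell\rangle\ge(1-o(1))\,\ell^2\sum_{u,a,b}\|Q_u(a_{ub}\tilde a_{ua}-\kappa'\delta_{ab})\Psi\|^2 .\tag{A2}$$
Here $\tilde a_{ua}$ is the average of $a_{va}$ over $\square_u$, and $\kappa'=\kappa(1-(2R+1)^{-2})$.

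*Passing to the limit.* In each norm in (A2), keep only the components with at most $n_0$ particles. On $n$-particle vectors,
$$\ell^2\sum_{u,a,b}\|a_{ub}\tilde a_{ua}\Psi\|^2\le\frac{\ell^2\,n(n-1)}{(2R+1)^2}\,\|\Psi\|^2 .$$
Also $\kappa\ell^2$ is bounded. The truncated sum is therefore a quadratic form on the Fock space that is bounded uniformly in $\ell$, and we may replace $\Psi$ by $\psi$.

On $\mathcal F$ we have $a_{va}=A_a/\ell$. For an $n$-particle vector $\xi\in\mathcal F$, we have $\|Q_u\xi\|^2\ge(1-25\varepsilon^2)^n\|\xi\|^2$. There are at least $(1-2\varepsilon)^2\ell^2$ sites $u$. The lower limit of (A2) is thus at least
$$(1-2\varepsilon)^2(1-25\varepsilon^2)^{n_0}\sum_{a,b}\|1_{\mathcal N\le n_0}(A_aA_b-y\delta_{ab})\psi\|^2 .$$
Let $\varepsilon\to0$ and then $n_0\to\infty$. ∎

## Appendix B. Proof of Lemma 2

*Pair function.* Put $R=\lceil\kappa^{-1/2}/\lambda\rceil$, $R_0=R/\lambda^2$ and $q=\kappa R^2=O(\lambda^{-2})$. Tile the torus by rectangles with sides between $R$ and $2R$. For a tile $p$ with outermost layer $\partial p$, define
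$$\theta(u)=\min\{1,\operatorname{dist}(u,\partial p)/R_0\},\qquad\zeta(v)=\Big(1-\frac{\ln(1+|v|)}{\ln(1+R_0)}\Big)_+,$$
where $|v|$ is the Euclidean length. Then $\sum_{\rm bonds}|\nabla\zeta|^2\simeq2\pi/\ln R_0\simeq g$.

Set $\omega(u,u)=1$, and $\omega(u,v)=\zeta(u-v)\theta(u)\theta(v)$ for $u\ne v$. For a bond $e=\langle ij\rangle$ in $p$, let $\omega_e=\omega(i,\cdot)-\omega(j,\cdot)$. Since $\|\zeta\|_2=O(R_0)$ and $\theta$ has slope at most $1/R_0$, we have $\|\omega_e\|_2=O(1)$. For all but $O(RR_0)=o(gR^2)$ bonds, $\omega_e$ is just a difference of translates of $\zeta$. Hence
$$\sum_{e\subset p}\|\omega_e\|_2^2=g|p|(1+o(1)).\tag{B1}$$

*Trial state.* With $\alpha=\sqrt\kappa\,z$, define
$$|\alpha\rangle=\bigotimes_{u\in p}\Big(|0\rangle+\sum_a\alpha_a|a\rangle\Big)_u,\qquad\Theta=\frac\kappa2\sum_{u\ne v}\sum_{a,b}\omega(u,v)\,U_{ab}(z)\,b_{ua}^\dagger b_{vb}^\dagger .$$
Put $\Phi_p=(1+\Theta)|\alpha\rangle$ and $\Phi(z)=\bigotimes_p\Phi_p$.

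Write $b_a^\dagger(\varphi)=\sum_v\varphi(v)b_{va}^\dagger$. Hard-core creation operators are boson creation operators followed by a projection. Therefore
$$\|b_a^\dagger(\varphi)\xi\|\le\|\varphi\|_2\,\|(\mathcal N+1)^{1/2}\xi\|,\qquad\|\Theta\xi\|\le Cq\,\|(\mathcal N+2)\xi\| .$$
For $n=1,2$, the part of $|\alpha\rangle$ with at least $n$ particles has norm $O(q^{n/2})$, even when weighted by a fixed power of $\mathcal N$. So $\Phi_p$ equals $|0\rangle+\sum_{u,a}\alpha_ab_{ua}^\dagger|0\rangle$ plus an $O(q)$ remainder with at least two particles. Writing $\Phi_p'$ for the state built from $z'$, we obtain
$$\langle\Phi_p,\Phi_p'\rangle=1+\kappa|p|\,\bar z\cdot z'+O(q^2),\qquad\langle\Phi_p,\mathcal N\Phi'_p\rangle=\kappa|p|\,\bar z\cdot z'+O(q^2),$$
$$\Big\langle\Phi_p,\sum_{i\in p}X_{i1}\Phi_p'\Big\rangle=\sqrt\kappa\,|p|\,(\bar z_1+z_1')+O(Rq^{3/2}).$$
Combining the tiles proves the first three formulas.

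*The operator $K$.* A single-site computation gives
$$(c_{ia}-\alpha_a)|\alpha\rangle=\kappa\sum_bU_{ab}\,b_{ib}^\dagger|\alpha\rangle,\qquad(c_{ia}-\alpha_a)\,b_{ib}^\dagger|\alpha\rangle=\delta_{ab}|\alpha\rangle+O(\sqrt\kappa),$$
where the error vector differs from $|\alpha\rangle$ only at site $i$.

Split $\Theta$ into the terms that contain site $i$ and those that do not. The latter commute with $c_{ia}$ and contribute $O(\kappa q)$ to $(c_{ia}-\alpha_a)\Phi_p$. In the former, the error is $O(\kappa\cdot R\cdot\sqrt\kappa)=O(\kappa\sqrt q)$. Therefore
$$(c_{ia}-\alpha_a)\Phi_p=\kappa\sum_bU_{ab}\,b_b^\dagger(\omega(i,\cdot))|\alpha\rangle+O(\kappa\sqrt q).\tag{B2}$$

For a bond $e=\langle ij\rangle$ inside $p$, subtracting and using $\|\omega_e\|_2=O(1)$ gives
$$(c_{ia}-c_{ja})\Phi_p=\kappa\sum_bU_{ab}\,b_b^\dagger(\omega_e)|0\rangle+O(\kappa\sqrt q).$$
By (B1) and Cauchy–Schwarz, these bonds contribute to $[K]$ the amount
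$$g\kappa^2|p|\Big(\sum_{a,b}\overline{U_{ab}(z)}\,U_{ab}(z')+o(1)\Big)+O\big(\kappa^2R^2(\sqrt{gq}+q)\big).$$
The last term is $o(g\kappa^2R^2)$, because $q=O(g^2)$.

For $i\in\partial p$, we have $\omega(i,v)=\delta_{iv}$, so (B2) is $O(\kappa)$. The bonds between tiles thus contribute $O(\kappa^2R)=o(g\kappa^2R^2)$ per tile. Summing over the tiles proves the last formula. ∎
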